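\documentclass[envcountsame]{llncs}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumitem}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\bA}{\mathsf{A}}
\newcommand{\bC}{\mathsf{C}}
\newcommand{\bG}{\mathsf{G}}
\newcommand{\bU}{\mathsf{U}}
\newcommand{\GC}{\mathsf{GC}}
\newcommand{\AU}{\mathsf{AU}}
\newcommand{\GU}{\mathsf{GU}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Dir}{\mathcal{E}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\eps}{\varepsilon}
\newtheorem{clm}{Claim}

\begin{document}
\title{RNA folding kinetics at fixed temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\sloppy

\begin{abstract}
The folding of an RNA strand is modelled by a reversible Markov chain on its
pseudoknot-free secondary structures, in which a step forms or breaks one base
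pair. The equilibrium of this chain can be computed in polynomial time, but no
efficient method is known for its kinetics. We show that predicting the kinetics
of a single strand at a fixed temperature is PSPACE-complete. Starting from the
Boltzmann ensemble of the structures that contain some given pairs, it is
PSPACE-complete to estimate the probability that another given pair forms by a
given time, and PSPACE-hard to approximate the mean time until it forms within a
factor of $2^{n^{\eps}}$. This holds in the base-pair and stacking models at every
positive temperature, even an infinite one, and in nearest-neighbour models with
stable helices. For the proof, we reduce \textsc{$H$-Word
Reconfiguration} to a problem that tolerates errors and embed the latter in the free energy landscape
of a strand.
\end{abstract}

\section{Introduction}
The {\em secondary structures} of an RNA strand form a reconfiguration graph, with
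an edge whenever two structures differ by one base pair. The standard model of
{\em folding kinetics} is a random walk on this graph whose stationary
distribution is the Boltzmann distribution~\cite{FFHS00,STW15}. For a single
strand without pseudoknots, the stationary distribution is well understood:
dynamic programming finds a structure of minimum energy~\cite{NJ80,ZS81} and
computes the partition function and all pairing probabilities~\cite{M90} in
polynomial time. Hardness results for the partition function need pseudoknots or
many strands~\cite{DSW25}. The time that the walk takes to get from one
conformation to another, the {\em first passage time}, is a different matter. Its
mean is given by a linear system with one unknown per structure, and in practice
it is estimated by simulation or by coarse-graining~\cite{FFHS00,SC15,WSFHS04}.
The question is whether some algorithm can do for kinetics what dynamic
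programming does for equilibrium.

Work on the complexity of this question has mostly replaced the passage time by
the {\em energy barrier}, the least height that a path between two structures
must climb. Ma\v{n}uch et al.~\cite{MTSC11} proved that the barrier problem is
NP-complete when paths may only use pairs of the two given structures; see
also~\cite{BC18,MC15}. Thachuk and Condon~\cite{TC12} simulated polynomial space
with systems of many interacting strands. Asking how much a single strand can
compute, Condon et al.~\cite{CKM17} designed strands whose low-barrier paths have
superlinear length. Barriers, however, govern passage times only as the
temperature tends to zero. A strand of length $n$ can have $2^{\Theta(n)}$
structures, so at a fixed temperature entropy can outweigh any barrier of height
$o(n)$. Estimating convergence times is PSPACE-complete for Markov chains
described by arbitrary circuits~\cite{BBM11}, but we know of no earlier hardness
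result for the passage times of a single strand at a fixed temperature.

Here we show that this problem is PSPACE-complete, and that it stays hard when
very large errors are allowed. We reduce from the problem with which Mouawad,
Nishimura, Raman, and Wrochna~\cite{MNRW14,W18} proved reconfiguration problems
hard on graphs of bounded treewidth. They write a computation as an $H$-word, give
each position a cell that interacts only with its two neighbours, and use a tight
counting bound to force each cell to hold one symbol. Two things prevent a direct
transfer to RNA. Base pairs cannot cross, so an arbitrary relation $H$ cannot be
wired between cells, and thermal noise will sooner or later violate any single
constraint. In Section~\ref{sec-words}, we deal with both by passing to words
whose symbols are points of the plane and which tolerate a prescribed number of
errors. We then realize these words by non-crossing chords.

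In Section~\ref{sec-strand}, we turn the chords into a strand and show that the
weight of a set of chords determines, up to a small error, the free energy of the
structures that represent it. In Section~\ref{sec-hardness}, we convert these
estimates into upper and lower bounds on passage times and obtain the main result,
Theorem~\ref{th-main}: for some $\eps>0$, it is PSPACE-hard to distinguish a mean
passage time of at most $T$ from a passage time that exceeds $T^{n^\eps}$ with
overwhelming probability. The theorem covers the model in which all structures
have the same energy. There every energy barrier is zero, and the hardness is
due to entropy alone.

Several of our tools come from elsewhere. Using the surplus of $\bG$ over $\bC$ to
keep $\bA$'s and $\bU$'s apart is an idea from RNA design, due to Hale\v{s} et
al.~\cite{HHMPS17}. Viewing a helix with defects as a two-dimensional renewal
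process is standard for the generalized Poland--Scheraga model~\cite{GK17}. Our
upper bound on passage times uses canonical paths~\cite{DS91,JS89} and a truncation
argument in the style of Stampacchia~\cite{S65}. A counter shared by all variables,
similar in spirit to the bottom row of our ladders, appears in~\cite{AHMS26}.

\section{Preliminaries}\label{sec-prelim}
A {\em strand} is a word $\sigma\in\{\bA,\bC,\bG,\bU\}^n$, and a {\em run} is a
maximal interval of equal letters. We fix a minimum hairpin size $\theta\ge 0$. A
{\em pair} $(i,j)$ consists of two positions with $j-i>\theta$ whose letters are
$\bA$ and $\bU$, or $\bG$ and $\bC$, or, if the model allows {\em wobble pairs},
$\bG$ and $\bU$. A {\em structure} is a set of pairs, no two of which share a
position or {\em cross}, where $(i,j)$ and $(i',j')$ cross if $i<i'<j<j'$.

Each pair of a structure {\em closes} a {\em loop}, which consists of that pair
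and of the pairs and unpaired positions immediately inside it. The outermost pairs
and the positions outside all pairs form the {\em exterior loop}. The {\em degree}
of a loop is its number of pairs, and its {\em size} is its number of unpaired
positions. A non-exterior loop of degree one is a {\em hairpin}. A loop closed by
$(i,j)$ with exactly one inner pair $(i',j')$ is {\em uniform} if the positions
$i,\dots,i'$ all carry one letter $X$ and the positions $j',\dots,j$ all carry one
letter $Y$. It then {\em advances} by $a=i'-i$ along $X$ and by $b=j-j'$ along $Y$.
A loop of degree two and size zero is a {\em stack}.

An {\em energy model} assigns an energy to every loop of every strand, and the
energy $E(S)$ of a structure $S$ is the sum over its loops. Energies are measured
in units of $k_BT$, so the temperature is part of the model. The {\em Boltzmann
weight} of a loop or structure of energy $E$ is $e^{-E}$, and $\pi$ is the
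probability distribution on structures that is proportional to this weight. As
usual, the energy of a uniform loop depends only on its two letters and on how far
it advances along each. We write $u_{XY}(a,b)$ for its Boltzmann weight and let
$$F_{XY}(x,y)=\sum_{a,b\ge 1}u_{XY}(a,b)\,x^ay^b .$$

\begin{definition}\label{def-model}
An energy model is {\em admissible} if the following hold.
\begin{enumerate}[label=(\arabic*),topsep=2pt,leftmargin=22pt]
\item For some constant $\kappa$, every loop of degree $d$ and size $k$ has energy
between $-\kappa(d+1)$ and $\kappa(d+k+1)$, and a hairpin whose $k$ unpaired
letters are all $\bA$ or all $\bU$ has energy at most $\kappa\log(k+2)$.
\item For $XY\in\{\GC,\AU\}$ we have $1<F_{XY}(1,1)\le\infty$. We denote by
$\zeta_{XY}$ the unique number in $(0,1)$ with $F_{XY}(\zeta_{XY},\zeta_{XY})=1$.
\item If wobble pairs are allowed, then $F_{\GU}(\zeta',1)\le 1$ for some
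$\zeta'>\zeta_{\GC}$.
\end{enumerate}
\end{definition}

By (1), $u_{XY}$ is bounded, so $F_{XY}$ converges on $[0,1)^2$ and $\zeta_{XY}$
is well defined. In the {\em base-pair model} each pair contributes $-\beta$, and
in the {\em stacking model} each stack does, where $\beta\ge0$ is the inverse
temperature. Without wobble pairs, both models are admissible for every $\beta$,
including $\beta=0$, because $F_{XY}(1,1)=\infty$. Condition (1) describes the usual
shape of nearest-neighbour models~\cite{TM10}, and (2) holds as soon as the stacks
$\bG\bG/\bC\bC$ and $\bA\bA/\bU\bU$ have negative energy. Condition (3) says that a
$\bG$ gains more from pairing with $\bC$'s than with $\bU$'s. It is a single
numerical inequality, which we have not certified for any published table of
parameters.

A {\em move} adds or removes one pair. Our results also hold if one allows
{\em shifts}, which replace a pair by another that shares a position with it. In
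either case a structure has at most $n^2$ neighbours. The {\em folding chain} is
the continuous-time Markov chain that moves from $S$ to a neighbour $S'$ at rate
$R(S,S')$. We assume that $Q(S,S')=\pi(S)R(S,S')$ is symmetric and that
\begin{equation}\label{eq-rates}
\min\{\pi(S),\pi(S')\}\ \le\ Q(S,S')\ \le\ \sqrt{\pi(S)\pi(S')} .
\end{equation}
The two extremes are the Metropolis and Kawasaki rules. The chain is irreducible,
since any structure can be emptied. We assume that energies and rates can be
computed in time polynomial in $n$ and the number of bits requested.

\begin{definition}\label{def-problem}
Let $\sigma$ be a strand, $P$ a structure, and $p$ a pair. Start the folding chain
from $\pi$ conditioned on the set $\Omega_P$ of structures that contain $P$, and let
$\tau$ be the first time at which $p$ is present. We consider two problems:
\begin{itemize}
\item \textsc{Passage Time}$(\sigma,P,p)$: Approximate $\Ex\tau$.
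\item \textsc{Passage Probability}$(\sigma,P,p,t)$: For $t$ given in binary,
distinguish $\Pr[\tau\le t]\ge 2/3$ from $\Pr[\tau\le t]\le 1/3$.
\end{itemize}
\end{definition}

The constraint $P$ only determines the initial distribution, and the chain is free
to break its pairs. A start from a single structure is treated in
Corollary~\ref{cor-single}. From now on we fix an admissible model and its rates.
Constants hidden in asymptotic notation depend on nothing else. A star on a
statement means that its proof is deferred to the appendix.

\begin{proposition}[*]\label{prop-pspace}
\textsc{Passage Probability} is in PSPACE.
\end{proposition}

\section{From $H$-words to words with errors}\label{sec-words}
For a digraph $H=(\Sigma,E_H)$, an {\em $H$-word} is a word over $\Sigma$ in which
each symbol is joined to the next by an arc of $H$. In \textsc{$H$-Word
Reconfiguration} we are given two $H$-words of the same length, and we ask whether
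single-symbol changes lead from one to the other through $H$-words only.

\begin{lemma}[Mouawad et al.~\cite{MNRW14}, Wrochna~\cite{W18}]\label{lem-hword}
\textsc{$H$-Word Reconfiguration} is PSPACE-complete for some fixed digraph $H$.
\end{lemma}

We fix this $H$ and first restate the problem in terms of bits. A {\em switch
system} has bits, an initial state, and {\em rules} $1,\dots,q$. A rule has one
{\em target} bit and a {\em guard}, which prescribes values for some of the other
bits. It may flip its target whenever its guard is satisfied. One bit, the
{\em flag}, is initially $0$.

\begin{lemma}[*]\label{lem-switch}
An instance of \textsc{$H$-Word Reconfiguration} can be turned in polynomial time
into a switch system whose flag can be set to $1$ if and only if the instance is a
yes-instance.
\end{lemma}

\subsection{Ladders}
A ladder is a word of points in the plane. Consecutive points constrain each other
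in each coordinate separately, and a constraint may be violated at a price.

\begin{definition}
A {\em ladder} of length $N$ and range $m$ has {\em columns} $(x_i,y_i)$,
$1\le i\le N$, of integer variables in $[-m,m]$. Each column has a set
$\Gamma_i\subseteq[-m,m]^2$ of allowed integer points. For each $i<N$ there is a
{\em link} $f_i:\mathbb{Z}^2\to\mathbb{Z}_{\ge0}$ that is $1$-Lipschitz in each
argument and at most $2m$ on $[-m,m]^2$. The {\em cost} of an assignment $z$ to the
variables is
$$\cost(z)=\sum_{i<N}f_i(x_i,x_{i+1})+\sum_{i<N}|y_i-y_{i+1}|
+\bigl|\{i\mid (x_i,y_i)\notin\Gamma_i\}\bigr| .$$
\end{definition}

\begin{lemma}\label{lem-ladder}
Given a switch system and an integer $g\ge1$, we can construct, in time polynomial
in the size of the system and in $g$, a ladder of length $N>g$, an assignment $z^0$
of cost $0$, a column $i^*$ with $x_{i^*}<0$ in $z^0$, and a point
$(x^*,y^*)\in\Gamma_{i^*}$ with $x^*>0$, such that the following hold.
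\begin{enumerate}[label=(\alph*),topsep=2pt,leftmargin=22pt]
\item If the flag can be set, then some sequence of assignments of cost at most $1$
leads from $z^0$ to $(x_{i^*},y_{i^*})=(x^*,y^*)$, with each step changing one
variable by $1$.
\item Otherwise, $x_{i^*}\le 0$ throughout every sequence of assignments of cost at
most $g$ that starts at $z^0$ and in which each step changes each variable by at
most $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bottom row $(y_i)$ will select a rule, and the signs in the top row $(x_i)$
will store the bits. We read a positive value as $1$ and any other value as $0$.

Let $\ell=2g+1$, $m=(q+2)\ell$, and $\rho(x)=\max\{|x|,\ell\}$. Each bit $v$ gets a
{\em group} of $g+1$ consecutive columns. The link is $|x-x'|$ within a group and
$|\rho(x)-\rho(x')|$ between consecutive groups. A point $(x,y)$ is allowed in the
group of $v$ if
\begin{enumerate}[label=(\roman*),topsep=2pt,leftmargin=26pt]
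\item $|x|=2\ell$; or
\item $y=j\ell$ for a rule $j$, $\ell\le|x|\le2\ell$, and giving $v$ the value read
from $x$ does not contradict the guard of $j$; or
\item $y=j\ell$ for a rule $j$ with target $v$, and $|x|\le\ell$.
\end{enumerate}
The {\em rest assignment} of a state has $y_i=0$ everywhere and $x_i=\pm2\ell$
according to the bits. Its cost is $0$. We let $z^0$ be the rest assignment of the
initial state, $i^*$ the first column in the group of the flag, and
$(x^*,y^*)=(2\ell,0)$.

For (a), suppose that rule $j$ applies to a state. Starting from the rest
assignment, raise all $y_i$ together to $j\ell$, and lower all $|x_i|$ together to
$\ell$. Move the $x_i$ in the group of the target together from $\pm\ell$ to
$\mp\ell$. Then return all $|x_i|$ to $2\ell$ and all $y_i$ to $0$. This gives a
sequence of assignments of cost $0$ in which each step affects only one row and
changes each variable by at most $1$. We carry out such a step one column at a time,
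from left to right. Each column then holds its old or its new point, and both are
allowed. Only one link joins a new value to an old one, and it costs at most $1$.

For (b), let $\mathrm{state}(z)$ be read from the first column of each group.
Suppose that $\cost(z)\le g$ and that the first column of the group of $v$ has
$|x|\le g$. We claim that some rule with target $v$ applies to $\mathrm{state}(z)$,
and that the first column of every other group has $|x|>g$.

Every group contains a column that holds an allowed point. We choose one and call it
the {\em witness} of the group. The total variation of $y_i$ along the ladder is at
most $g$, as is that of $\rho(x_i)$, and that of $x_i$ within any group. The witness
of $v$ has $|x|\le2g<\ell$, so it is of type (iii). Thus it has $\rho(x)=\ell$ and
$y=j\ell$ for a rule $j$ with target $v$. Any other witness has
$|x|\le\ell+g<2\ell$, so it is not of type (i). Its $y$-value is then a multiple of
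$\ell$ within distance $g$ of $j\ell$, hence equal to $j\ell$. Since $j$ has only one
target, this witness is of type (ii). The first column of its group has the same
sign and $|x|\ge\ell-g>g$. This proves the claim.

Now let $z,z'$ be consecutive in a sequence as in (b). If bit $v$ differs between
$\mathrm{state}(z)$ and $\mathrm{state}(z')$, then the first column of its group has
$|x|\le g$ in $z$. By the claim, no other bit differs, and a rule allows the flip.
All states along the sequence are therefore reachable, so the flag stays $0$.
\qed
\end{proof}

\subsection{Chord diagrams}
A {\em diagram} is a set of weighted chords of a circle. A set $M$ of chords is
{\em independent} if no two of them cross or share an endpoint. We write $w(M)$ for
its weight and $W$ for the maximum weight of an independent set. A {\em $g$-walk} is
a sequence of independent sets of weight at least $W-g$ in which consecutive sets
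differ by at most one chord.

\begin{lemma}\label{lem-chords}
Given an instance of \textsc{$H$-Word Reconfiguration} and an integer $g\ge50$, we
can construct, in time polynomial in the size of the instance and in $g$, a diagram
of $K\ge g$ chords with distinct endpoints and weights in $\{1,\dots,12\}$, an
independent set $M_0$ of weight $W\ge g$, and a chord $\alpha^*\notin M_0$, such that
the following hold.
\begin{enumerate}[label=(\alph*),topsep=2pt,leftmargin=22pt]
\item For a yes-instance, some $50$-walk from $M_0$ reaches a set containing
$\alpha^*$.
\item For a no-instance, no $g$-walk from $M_0$ reaches a set containing $\alpha^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
We start from the ladder given by Lemmas~\ref{lem-switch} and~\ref{lem-ladder}.
Arrange its variables clockwise as $x_1,\dots,x_N$, a dummy, $y_N,\dots,y_1$, and
another dummy. Rename them $z_1,\dots,z_{2N+2}$, with indices taken cyclically, and
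let $f_k(z_k,z_{k+1})$ be the term of the cost that joins $z_k$ to $z_{k+1}$. This
term is zero if either variable is a dummy; dummies are $0$ in $z^0$. Variable $z_k$
gets its own arc $Z_k$ of the circle, identified clockwise with the real interval
$(-3m,3m)$.

There are two kinds of chords. For each $(x,y)\in\Gamma_i$, a {\em rung} of weight
$1$ joins the point $x$ in the arc of $x_i$ to the point $y$ in the arc of $y_i$. For
$1\le a,b\le4m$, the {\em link chord} $[a,b]_k$ joins the point $3m-a+\frac12$ of
$Z_k$ to the point $-3m+b-\frac12$ of $Z_{k+1}$. It {\em covers} the points that lie
clockwise between the former and the latter. To weight the link chords, we define for
all integers $a,b$
$$V_k(a,b)=\max\bigl\{0,\ \min\{4(a+b)-f_k(3m-a,\,b-3m),\ 12a,\ 12b\}\bigr\}.$$
This function is non-decreasing in each argument and vanishes if $a\le0$ or $b\le0$.
It changes by at most $12$ when each argument changes by at most $1$. On $[2m,4m]^2$
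it equals $4(a+b)-f_k(3m-a,b-3m)$. The chord $[a,b]_k$ has weight
$V_k(a,b)-V_k(a-1,b-1)$, and chords of weight zero are omitted. Let
$W=24m(2N+2)+N$; the two claims below show that this is the maximum weight.

For an independent set $M$, let $I_k$ be the set of integer points of $[-m,m]$ in
$Z_k$ that no link chord of $M$ covers. Let $a$ be the largest first entry of a chord
$[\cdot,\cdot]_k$ in $M$ and $b$ the largest second entry of a chord
$[\cdot,\cdot]_{k-1}$ in $M$, with value $0$ if there is none. Independence gives
$b-3m\le3m-a$. As $a,b\le4m$, the set $I_k$ is the non-empty interval from
$\lo_k=\max\{-m,b-3m\}$ to $\hi_k=\min\{m,3m-a\}$. We let $\delta_k=\hi_k-\lo_k$ and
say that an assignment $z$ {\em fits} $M$ if $z_k\in I_k$ for all $k$.

\begin{clm}\label{clm-upper}
If $z$ fits an independent set $M$, then $w(M)\le W-\cost(z)-\sum_k\delta_k$.
\end{clm}
\begin{proof}
The chords $[\cdot,\cdot]_k$ in $M$ are nested, so they can be listed with both
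entries strictly decreasing. Since $V_k$ is monotone, their weights telescope to at
most $V_k(3m-\hi_k,3m+\lo_{k+1})$. Summing over $k$ and using the Lipschitz property,
we see that the link chords weigh at most
\begin{align*}
&24m(2N+2)-4\sum_k\delta_k-\sum_kf_k(\hi_k,\lo_{k+1})\\
&\qquad\le\ 24m(2N+2)-2\sum_k\delta_k-\sum_kf_k(z_k,z_{k+1}).
\end{align*}
Consider a column $i$ with arcs $Z_k$ and $Z_{k'}$. These arcs are not consecutive,
thanks to the dummies, so a rung with a covered endpoint crosses the chord that
covers it. The rungs of this column in $M$ therefore have distinct endpoints in $I_k$
and in $I_{k'}$, and there are at most $1+\min\{\delta_k,\delta_{k'}\}$ of them. If
$(x_i,y_i)\notin\Gamma_i$, there are at most $\delta_k+\delta_{k'}$: this follows from
the previous bound unless $\delta_k=\delta_{k'}=0$, and in that case the only
candidate rung does not exist. Adding these bounds proves the claim.
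\qed
\end{proof}

The {\em bundle} $B_k(a,b)$ consists of those chords $[a-s,b-s]_k$, $s\ge0$, that
exist. It has weight $V_k(a,b)$. For an assignment $z$, let $M[z]$ consist of the
bundles $B_k(3m-z_k,3m+z_{k+1})$ and the rungs $(x_i,y_i)$ that exist. This set is
independent, $z$ fits it, and its weight is $W-\cost(z)$.

\begin{clm}\label{clm-step}
If $z$ and $z'$ have cost at most $1$ and differ by $1$ in one variable, then a
$50$-walk leads from $M[z]$ to $M[z']$.
\end{clm}
\begin{proof}
We can shrink $B_k(a,b)$ to $B_k(a-1,b)$ from the inside out: for $s$ decreasing to
$0$, remove $[a-s,b-s]_k$ and then add $[a-1-s,b-s]_k$, skipping chords that do not
exist. The chords stay nested and stay under the span of $[a,b]_k$. After each removal
their weight is
$$V_k(a,b)-V_k(a-s,b-s)+V_k(a-2-s,b-1-s)\ \ge\ V_k(a,b)-24 .$$
The second entry can be shrunk in the same way. Reversing that process grows
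$B_k(a,b)$ to $B_k(a,b+1)$, with weight always at least $V_k(a,b)-24$.

By symmetry, assume that $z'_k=z_k+1$. Remove the rung that ends in $Z_k$, if there is
one, shrink the first entry of bundle $k$, grow the second entry of bundle $k-1$, and
add the new rung, if there is one. All sets are independent and have weight at least
$W-\cost(z)-1-24-24\ge W-50$.
\qed
\end{proof}

Let $M_0=M[z^0]$, and let $\alpha^*$ be the rung $(x^*,y^*)$ of column $i^*$. Part (a)
follows from Claim~\ref{clm-step} and Lemma~\ref{lem-ladder}(a).

For (b), suppose that a $g$-walk from $M_0$ ends in a set containing $\alpha^*$. Choose
an assignment that fits each set of the walk, taking $z^0$ for the first set and one
with $x_{i^*}=x^*$ for the last. By Claim~\ref{clm-upper}, all these assignments have
cost at most $g$. Two consecutive assignments both fit the smaller of their two sets,
for which $\sum_k\delta_k\le g$. Hence they differ by at most $g$ in each variable,
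contradicting Lemma~\ref{lem-ladder}(b).

Every column has a rung, so $K\ge N>g$. Finally, we split each shared endpoint into
nearby points, one per chord, ordered clockwise in the same way as the other ends of
those chords. Chords that shared an endpoint now cross, and the independent sets are
unchanged.
\qed
\end{proof}

\section{Free energy estimates}\label{sec-strand}
Throughout this section we fix the diagram of Lemma~\ref{lem-chords}. We assume that
$g$, and hence $K$, exceeds a sufficiently large constant depending on the model.

\subsection{Duplexes}
At positive temperature, a long helix contains bulges and interior loops at positive
density. We therefore work with the following objects. A {\em duplex} is a non-empty
sequence of nested pairs in which every two consecutive pairs bound a uniform loop.
Its Boltzmann weight is the product of the weights of these loops. Let $D_{XY}(a,b)$
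be the total weight of the duplexes with a given outermost pair that advance by $a$
along $X$ and by $b$ along $Y$ in total. Thus $D_{XY}(0,0)=1$, and otherwise
\begin{equation}\label{eq-renewal}
D_{XY}(a,b)=\sum_{\substack{1\le a'\le a\\ 1\le b'\le b}}
u_{XY}(a',b')\,D_{XY}(a-a',b-b').
\end{equation}
For $XY\in\{\GC,\AU\}$, the numbers $u_{XY}(a,b)\,\zeta_{XY}^{a+b}$ form a probability
distribution on pairs $(a,b)$, with exponentially decaying tails. Let $\mu_X\ge1$ and
$\mu_Y\ge1$ be the means of $a$ and $b$.

\begin{lemma}[*]\label{lem-duplex}
The following hold.
\begin{enumerate}[label=(\alph*),topsep=2pt,leftmargin=22pt]
\item If $x,y>0$ and $F_{XY}(x,y)\le1$, then $D_{XY}(a,b)\le x^{-a}y^{-b}$ for all
$a,b$.
\item There is a constant $c>0$ such that, for all sufficiently small $|\eta|$,
$$F_{\GC}\bigl(\zeta_{\GC}\,e^{\eta/\mu_{\bG}-c\eta^2},\
\zeta_{\GC}\,e^{-\eta/\mu_{\bC}}\bigr)\le1 .$$
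\item Let $XY\in\{\GC,\AU\}$, let $r$ be a large integer, and let $r_X,r_Y$ be integers
within distance $1$ of $r\mu_X,r\mu_Y$. Then
$D_{XY}(r_X-1,r_Y-1)\ge\zeta_{XY}^{-r_X-r_Y}e^{-\Oh(\sqrt r)}$.
\end{enumerate}
\end{lemma}

\subsection{The strand}
Let $h=K^5$ and $r=K^{14}$. For each letter $X$, choose an integer $r_X$ within
distance $1$ of $r\mu_X$. This takes polynomial time, because the series that define
$\zeta_{XY}$ and $\mu_X$ converge geometrically. A {\em domain} $\overline X$ is a word
of $r_X$ letters $X$.

Number the chords $1,\dots,K$, and cut the circle open to obtain a line. The strand
$\sigma$ is obtained by replacing the left and right endpoints of each chord $\alpha$
by the {\em blocks}
$$\overline\bG^{\,\alpha h}\ \overline\bA^{\,w(\alpha)}\ \overline\bC^{\,\alpha h}\
\bA^\theta
\qquad\text{and}\qquad
\overline\bG^{\,\alpha h}\ \overline\bU^{\,w(\alpha)}\ \overline\bC^{\,\alpha h},$$
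respectively. We call $\bA^\theta$ a {\em spacer}, and the middle runs of the two
blocks the {\em cores} of $\alpha$. The strand has $\Oh(K)$ runs, $\Oh(K^7)$ domains,
and length $n=\Theta(K^7r)$. Writing $n_X$ for the number of letters $X$ in $\sigma$, we
have $n_{\bA}+n_{\bU}=\Oh(Kr)$. We set
$$\Lambda=\zeta_{\GC}^{-n_{\bG}-n_{\bC}}
\qquad\text{and}\qquad
\gamma=(r_{\bA}+r_{\bU})\ln(1/\zeta_{\AU})=\Theta(r).$$

A structure $S$ is {\em faithful} if each of its $\AU$ pairs joins the two cores of one
chord. Its {\em projection} $M(S)$ is then the set of chords whose cores are joined by
at least one pair. This set is independent, because pairs do not cross. If $S$ is not
faithful, we put $M(S)=\emptyset$.

\begin{lemma}\label{lem-upper}
For every $y\ge0$, the structures $S$ with $w(M(S))\le y$ have total Boltzmann weight at
most $\Lambda e^{\gamma y+\Oh(r)}$.
\end{lemma}

\begin{proof}
The pairs of a structure are partitioned into maximal duplexes. We first show that
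there are only $\Oh(K)$ of them. The innermost pair of each closes a non-uniform loop.
Each two consecutive positions of $\sigma$ are neighbours along exactly one loop, and a
non-uniform, non-exterior loop of degree one or two has such neighbours with different
letters. So there are $\Oh(K)$ of these loops. The loops form a tree whose leaves are
the hairpins, so there are also only $\Oh(K)$ loops of larger degree.

The {\em layout} of a structure lists the outermost and innermost pairs of its maximal
duplexes. There are $n^{\Oh(K)}=e^{\Oh(r)}$ layouts. A layout determines faithfulness,
the projection, and all non-uniform loops. These loops have total degree $\Oh(K)$, so by
Definition~\ref{def-model}(1) they contribute a factor of at most $e^{\Oh(K)}$. The
structures with a given layout therefore have total weight at most $e^{\Oh(K)}\Pi$,
where $\Pi$ is the product of the terms $D_{XY}(a,b)$ over its duplexes. It suffices to
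prove that $\Pi\le\Lambda e^{\gamma w(M)}$, where $M$ is the projection.

We use Lemma~\ref{lem-duplex}(a) to charge each duplex to the positions along which it
advances. Different duplexes occupy disjoint intervals. A $\GC$ duplex is paid for by a
factor $\zeta_{\GC}^{-1}$ per position, and an $\AU$ duplex by $\zeta_{\AU}^{-1}$ per
position. By Definition~\ref{def-model}(3), a $\GU$ duplex is paid for by a factor
$1/\zeta'\le\zeta_{\GC}^{-1}$ per $\bG$, with no charge to its $\bU$'s. All these factors
exceed $1$, so charging further positions only increases the bound. In a faithful
layout, $\AU$ duplexes lie in the cores of chords of $M$. This gives
$\Pi\le\Lambda e^{\gamma w(M)}$.

Now consider an unfaithful layout. The {\em level} of a core or spacer is the number of
domains $\overline\bG$ minus the number of domains $\overline\bC$ that precede it. The
cores of chord $\alpha$ have level $\alpha h$, and spacers have level $0$. The layout thus
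contains an $\AU$ pair $(i,j)$ whose ends have levels at least $h$ apart. Let $n'_{\bG}$
and $n'_{\bC}$ count the letters $\bG$ and $\bC$ between $i$ and $j$, and let
$\Delta=n'_{\bG}/\mu_{\bG}-n'_{\bC}/\mu_{\bC}$. Each domain $\overline\bG$ between $i$ and
$j$ contributes $r$ to $\Delta$, and each $\overline\bC$ contributes $-r$, up to an error
of at most $1$. Hence $|\Delta|\ge hr-\Oh(K^7)\ge hr/2$.

Let $\eta=\pm K^{-3}$ have the sign of $\Delta$, and put
$$x_\eta=\zeta_{\GC}\,e^{\eta/\mu_{\bG}-c\eta^2},\qquad
y_\eta=\zeta_{\GC}\,e^{-\eta/\mu_{\bC}} .$$
Since $K$ is large, $x_\eta,y_\eta<1$ and $F_{\GC}(x_\eta,y_\eta)\le1$ by
Lemma~\ref{lem-duplex}(b). If wobble pairs are allowed, then also $x_\eta\le\zeta'$. Every
$\GC$ or $\GU$ duplex lies entirely inside or entirely outside $(i,j)$. We may therefore
charge $x_\eta^{-1}$ per $\bG$ and $y_\eta^{-1}$ per $\bC$ inside $(i,j)$, and charge as
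before outside. All $\AU$ duplexes together cost $e^{\Oh(Kr)}$. We obtain
$$\Pi\ \le\ \Lambda\exp\bigl(-\eta\Delta+c\eta^2n+\Oh(Kr)\bigr)
\ \le\ \Lambda\exp\bigl(-K^2r/2+\Oh(Kr)\bigr)\ \le\ \Lambda ,$$
as required for $M=\emptyset$.
\qed
\end{proof}

\subsection{Domain structures}\label{sec-domain}
We next describe sets of structures that nearly attain this bound. A {\em domain
structure} $\Dom$ is a non-crossing matching of domains, in which $\overline\bG$ is
matched to $\overline\bC$ and $\overline\bA$ to $\overline\bU$. Its {\em ensemble}
$\Omega(\Dom)$ consists of the structures that have, for every two matched domains, a
duplex spanning both domains from end to end, and that have no other pairs. In all domain
structures used below, every such pair encloses a core or a spacer, so the minimum hairpin
size is respected. The loops outside these duplexes are the same for all members of
$\Omega(\Dom)$. Consequently, under $\pi$ conditioned on $\Omega(\Dom)$, {\em the duplexes
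are independent}, each chosen with probability proportional to its Boltzmann weight.

For a chord $\alpha$, let $G_t$ and $C_t$, $1\le t\le\alpha h$, be the domains
$\overline\bG$ and $\overline\bC$ of its left block, numbered towards the core. Define
$G'_t$ and $C'_t$ likewise in the right block. The chord is {\em closed} if $G_t$ is
matched to $C_t$ and $G'_t$ to $C'_t$ for all $t$, and its cores are unmatched. It is
{\em open} if $G_t$ is matched to $C'_t$ and $C_t$ to $G'_t$ for all $t$, and the domains
of its two cores are matched to each other in nested order. For an independent set $M$,
opening the chords of $M$ and closing all others gives a domain structure $\Dom[M]$.

If $M\cup\{\alpha\}$ is independent and $\alpha\notin M$, we pass from $\Dom[M]$ to
$\Dom[M\cup\{\alpha\}]$ by four-way branch migration. For $t=1,\dots,\alpha h$ in turn,
unmatch $G_tC_t$, unmatch $G'_tC'_t$, match $G_tC'_t$, and match $C_tG'_t$. Then match the
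domains of the cores, two at a time, from the outside in. Each intermediate matching is
non-crossing, since no chord of $M$ crosses $\alpha$. We call these matchings, together
with $\Dom[M]$ and $\Dom[M\cup\{\alpha\}]$, the domain structures {\em based on} $M$.

\begin{lemma}\label{lem-lower}
If $M$ is independent, $w(M)\ge W-50$, and $\Dom$ is $\Dom[M]$ or is based on $M$, then
$\pi(\Omega(\Dom))\ge e^{-\Oh(r)}$. Moreover, for $0\le y\le W$,
$$\pi\bigl(\{S\mid w(M(S))\le W-y\}\bigr)\le e^{-\gamma y+\Oh(r)} .$$
\end{lemma}

\begin{proof}
In $\Dom$, all but at most four of the domains $\overline\bG$ and $\overline\bC$ are
matched, and at least $W-50$ domains $\overline\bA$ are matched. By
Lemma~\ref{lem-duplex}(c), summing over all choices of the duplexes gives a factor of at
least
$$\Lambda\exp\bigl(\gamma(W-50)-\Oh(r)-\Oh(K^7\sqrt r)\bigr)=\Lambda e^{\gamma W-\Oh(r)} .$$
The remaining loops have total degree $\Oh(K^7)$. The cores of the closed chords lie in
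$\Oh(K)$ hairpins, each of energy $\Oh(\log n)$. The only other unpaired positions in these
loops belong to spacers and to $\Oh(1)$ domains of the chord being opened. By
Definition~\ref{def-model}(1), the remaining loops have total energy at most $\Oh(r)$. So
$\Omega(\Dom)$ has total weight at least $\Lambda e^{\gamma W-\Oh(r)}$.

By Lemma~\ref{lem-upper}, the total weight of all structures is at most
$\Lambda e^{\gamma W+\Oh(r)}$, which gives the first statement. Taking $\Dom=\Dom[M_0]$ shows
that this total is also at least $\Lambda e^{\gamma W-\Oh(r)}$. The second statement now
follows from Lemma~\ref{lem-upper}.
\qed
\end{proof}

\section{PSPACE-completeness}\label{sec-hardness}
It remains to choose $P$ and $p$. For every two matched domains of $\Dom[M_0]$, the
constraint $P$ contains the outermost and the innermost pair between them. A structure that
contains these two pairs has a duplex between them. The positions outside the matched
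domains cannot pair, because each loop of $P$ that contains such positions contains only
unpaired $\bA$'s or only unpaired $\bU$'s. Hence $\Omega_P=\Omega(\Dom[M_0])$, and by
Lemma~\ref{lem-lower},
\begin{equation}\label{eq-start}
\pi(\Omega_P)\ge e^{-\Oh(r)} .
\end{equation}
The pair $p$ joins the first position of the left core of $\alpha^*$ to the last position of
its right core. It belongs to every structure in $\Omega(\Dom[M])$ when $\alpha^*\in M$, and
to no structure in $\Omega_P$.

\subsection{Yes-instances fold quickly}
For functions $f,f'$ on structures, let
$$\Dir(f,f')=\sum_{\{S,S'\}}Q(S,S')\bigl(f(S)-f(S')\bigr)\bigl(f'(S)-f'(S')\bigr),$$
where the sum is over unordered pairs of neighbours, and let $\Dir(f)=\Dir(f,f)$. We have no
control over how fast the chain leaves the many traps of its landscape. The next lemma shows
that none is needed: an inequality on the starting set alone bounds the mean passage time.

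\begin{lemma}[*]\label{lem-hitting}
Let $A$ and $B$ be disjoint non-empty sets of structures, and suppose that
$\sum_{S\in A}\pi(S)f(S)^2\le\Phi\,\Dir(f)$ for every function $f$ that vanishes on $B$.
Then the chain started from $\pi$ conditioned on $A$ reaches $B$ in mean time at most
$$\frac{2\Phi\,\bigl(1+\log_4(1/\pi_{\min})\bigr)}{\pi(A)},
\qquad\text{where }\pi_{\min}=\min_S\pi(S).$$
\end{lemma}

\begin{lemma}\label{lem-fast}
For a yes-instance, $\Ex\tau\le e^{\Oh(r)}$.
\end{lemma}

\begin{proof}
Take the $50$-walk of Lemma~\ref{lem-chords}(a). We may assume that it repeats no set, so it
has at most $2^K$ steps. Performing each step by branch migration, forwards or backwards,
gives domain structures $\Dom_0=\Dom[M_0],\Dom_1,\dots,\Dom_L$ with $L\le2^Kn$.
Lemma~\ref{lem-lower} applies to all of them, consecutive ones differ by one matched pair of
domains, and every structure in $\Omega(\Dom_L)$ contains $p$. Let $\pi_s$ be $\pi$
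conditioned on $\Omega(\Dom_s)$, and let $\|f\|_s^2=\sum_S\pi_s(S)f(S)^2$.

Let $\{s,s'\}$ be consecutive indices, named so that $\Dom_{s'}$ has the extra matched pair of
domains. Draw $S$ from $\pi_s$, and independently draw a duplex $J$ spanning these two domains,
with probability proportional to its weight. By the independence noted in
Section~\ref{sec-domain}, $S\cup J$ has distribution $\pi_{s'}$. The triangle inequality in
$L^2$ gives
$$\bigl|\,\|f\|_s-\|f\|_{s'}\bigr|^2\ \le\ \Ex\bigl(f(S)-f(S\cup J)\bigr)^2 .$$

Join $S$ to $S\cup J$ by adding the pairs of $J$ from the outside in. This path has $\Oh(r)$
moves. It subdivides a single loop of $S$, of degree and size $\Oh(r)$, into loops of total
degree and size $\Oh(r)$. By Definition~\ref{def-model}(1), every structure on the path has
energy at most $E(S)+\Oh(r)$. By~\eqref{eq-rates} and Lemma~\ref{lem-lower}, every move
$\{S_1,S_2\}$ on the path therefore satisfies
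$$\pi_s(S)=\frac{\pi(S)}{\pi(\Omega(\Dom_s))}\le e^{\Oh(r)}\,Q(S_1,S_2).$$
A move lies on such paths for at most one $S$, which we recover by deleting all pairs between
the two domains. Applying the Cauchy--Schwarz inequality along each path and averaging over $J$,
we get
$$\Ex\bigl(f(S)-f(S\cup J)\bigr)^2\le \Oh(r)\,e^{\Oh(r)}\,\Dir(f)=e^{\Oh(r)}\Dir(f).$$

Let $B$ be the set of structures that contain $p$, and let $f$ vanish on $B$. Then $\|f\|_L=0$,
so
$$\sum_{S\in\Omega_P}\pi(S)f(S)^2\ \le\ \|f\|_0^2\ \le\ L^2e^{\Oh(r)}\Dir(f)
\ =\ e^{\Oh(r)}\Dir(f).$$
There are at most $3^n$ structures, each with $|E(S)|=\Oh(n)$, so $\log(1/\pi_{\min})=\Oh(n)$.
Lemma~\ref{lem-hitting} and~\eqref{eq-start} complete the proof.
\qed
\end{proof}

\subsection{No-instances fold slowly}

\begin{lemma}\label{lem-slow}
For a no-instance and every $t>0$, we have $\Pr[\tau\le t]\le t\,e^{-\gamma g/2+\Oh(r)}$.
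\end{lemma}

\begin{proof}
Call a structure $S$ {\em rare} if $w(M(S))<W-(g-12)$. Since $W\ge g$, every unfaithful
structure is rare. The structures in $\Omega_P$ have projection $M_0$ and are not rare.

Consider a trajectory that starts in $\Omega_P$ and visits no rare structure. A move, even a
shift, removes at most one pair and adds at most one. Two consecutive projections thus each
exceed their intersection by at most one chord, of weight at most $12$. Inserting these
intersections turns the sequence of projections into a $g$-walk from $M_0$. By
Lemma~\ref{lem-chords}(b), no projection contains $\alpha^*$, so no structure on the trajectory
contains $p$. Hence $\tau\le t$ is only possible if the chain jumps to a rare structure by
time $t$.

For the chain started from $\pi$, the expected number of such jumps is $t\sum Q(S,S')$, where
the sum is over ordered pairs of neighbours with $S'$ rare. By~\eqref{eq-rates}, the
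Cauchy--Schwarz inequality, and Lemma~\ref{lem-lower},
$$\sum Q(S,S')\le\Bigl(\sum\pi(S)\Bigr)^{1/2}\Bigl(\sum\pi(S')\Bigr)^{1/2}
\le n^2\sqrt{\pi(\text{rare})}\le e^{-\gamma g/2+\Oh(r)} .$$
Conditioning the start on $\Omega_P$ multiplies probabilities by at most $1/\pi(\Omega_P)$,
which is $e^{\Oh(r)}$ by~\eqref{eq-start}.
\qed
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{th-main}
For every admissible energy model and all rates satisfying~\eqref{eq-rates}, there are $\eps>0$
and a polynomial-time algorithm that maps each instance of \textsc{$H$-Word Reconfiguration} to
a strand $\sigma$ of length $n$ with $n^\eps\ge6$, a structure $P$, a pair $p$, and an integer
$T\ge2^{n^\eps}$, such that
\begin{enumerate}[label=(\alph*),topsep=2pt,leftmargin=22pt]
\item for a yes-instance, $\Ex\tau\le T$, and
\item for a no-instance, $\Pr[\tau\le T^{n^\eps}]\le1/T$.
\end{enumerate}
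\end{theorem}

\begin{proof}
Let $g$ be the maximum of the size of the instance and a constant $g_0$, and construct $\sigma$,
$P$, and $p$ as above. We have $g\le K\le g^{\Oh(1)}$ and $n=\Theta(K^{21})$, so the construction
takes polynomial time, and $g\le n\le g^{c_0}$ for a constant $c_0$ that does not depend on
$g_0$. Let $\eps=1/(2c_0)$, so that $n^\eps\le\sqrt g$.

By Lemma~\ref{lem-fast}, part (a) holds with $T=2^{c_1r}$ for a positive integer $c_1$ that
depends only on the model. Since $r\ge g$, we have $T\ge2^{n^\eps}$. For a no-instance,
Lemma~\ref{lem-slow} gives
$$T\cdot\Pr[\tau\le T^{n^\eps}]\ \le\ \exp\bigl(\Oh(r\sqrt g)-\gamma g/2\bigr).$$
As $\gamma=\Theta(r)$, choosing $g_0$ large enough makes the right-hand side at most $1$ and
ensures that $n^\eps\ge6$.
\qed
\end{proof}

\begin{corollary}\label{cor-main}
In every admissible model, \textsc{Passage Probability} is PSPACE-complete, and
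\textsc{Passage Time} is PSPACE-hard to approximate within a factor of $2^{n^\eps}$ for some
$\eps>0$.
\end{corollary}

\begin{proof}
We combine Lemma~\ref{lem-hword} and Theorem~\ref{th-main}. For $t=T^2$, the probability
$\Pr[\tau\le t]$ is at least $1-1/T$ for a yes-instance, by Markov's inequality, and at most
$1/T$ for a no-instance. Membership in PSPACE is Proposition~\ref{prop-pspace}. The mean is at
most $T$ in the first case and at least $T^{n^\eps}/2\ge T^5$ in the second, and
$T\ge2^{n^\eps}$.
\qed
\end{proof}

\begin{corollary}\label{cor-single}
If the chain starts from a single given structure, both hardness results of
Corollary~\ref{cor-main} hold under randomized polynomial-time reductions. In particular, neither
task has a randomized polynomial-time algorithm unless $\mathrm{BPP}=\mathrm{PSPACE}$.
\end{corollary}

\begin{proof}
The reduction draws the initial structure $S$ from $\pi$ conditioned on $\Omega_P$. The duplexes
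of $S$ are independent, and each can be sampled using~\eqref{eq-renewal}, so this takes polynomial
time with total variation error at most $2^{-n}$. We apply Markov's inequality to the choice of
$S$. For a yes-instance, $\Ex[\tau\mid S]\le T^2$ except with probability $1/T$. For a
no-instance, $\Pr[\tau\le T^{n^\eps}\mid S]\le1/3$ except with probability $3/T$, and then
$\Ex[\tau\mid S]\ge T^5$. The two means differ by a factor of at least $T^3$, and the time $t=T^3$
separates the two probabilities.
\qed
\end{proof}

\section{Conclusion}
A single strand at a fixed temperature can carry out any polynomial-space computation, even though
its equilibrium is computable in polynomial time. The times involved are exponential, as they must
be unless $\mathrm{BPP}=\mathrm{PSPACE}$, since polynomially many moves can be simulated directly.
Our strands are long and highly repetitive, and the result says nothing about typical biological
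sequences.

Several questions remain. We do not know whether the reduction of Corollary~\ref{cor-single} can
be derandomized, or whether hardness persists when the chain starts from the unfolded strand. The
complexity of the mixing time is also open. An approach along our lines would have to bound the
escape time from every trap, which Lemma~\ref{lem-hitting} allowed us to avoid. Finally, one would
like to remove condition (3) of Definition~\ref{def-model}, so as to cover models in which wobble
pairs are as strong as the others.

\begin{thebibliography}{10}

\bibitem{AHMS26}
H.~Abbas, H.~Hamieh, A.~E. Mouawad, and A.~Slim.
\newblock Independent set reconfiguration is hard at treewidth four, 2026.
\newblock arXiv:2611.20205.

\bibitem{BC18}
A.~H. Bayegan and P.~Clote.
\newblock Minimum length {RNA} folding trajectories, 2018.
\newblock arXiv:1802.06328.

\bibitem{BBM11}
N.~Bhatnagar, A.~Bogdanov, and E.~Mossel.
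\newblock The computational complexity of estimating {MCMC} convergence time.
\newblock In {\em Proc. of APPROX-RANDOM}, 2011.

\bibitem{CKM17}
A.~Condon, B.~Kirkpatrick, and J.~Ma\v{n}uch.
\newblock Design of nucleic acid strands with long low-barrier folding pathways.
\newblock {\em Natural Computing}, 16(2):261--284, 2017.

\bibitem{DS91}
P.~Diaconis and D.~Stroock.
\newblock Geometric bounds for eigenvalues of {M}arkov chains.
\newblock {\em Ann. Appl. Probab.}, 1(1):36--61, 1991.

\bibitem{DSW25}
G.~Ducloz, A.~Shalaby, and D.~Woods.
\newblock Algorithmic hardness of the partition function for nucleic acid strands.
\newblock In {\em Proc. of DNA 31}, volume 347 of {\em LIPIcs}, 2025.

\bibitem{FFHS00}
C.~Flamm, W.~Fontana, I.~L. Hofacker, and P.~Schuster.
\newblock {RNA} folding at elementary step resolution.
\newblock {\em RNA}, 6:325--338, 2000.

\bibitem{GK17}
G.~Giacomin and M.~Khatib.
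\newblock Generalized {P}oland--{S}cheraga denaturation model and two-dimensional renewal
processes.
\newblock {\em Stochastic Process. Appl.}, 127(2):526--573, 2017.

\bibitem{HHMPS17}
J.~Hale\v{s}, A.~H\'eliou, J.~Ma\v{n}uch, Y.~Ponty, and L.~Stacho.
\newblock Combinatorial {RNA} design: designability and structure-approximating algorithm in
{W}atson--{C}rick and {N}ussinov--{J}acobson energy models.
\newblock {\em Algorithmica}, 79(3):835--856, 2017.

\bibitem{JS89}
M.~Jerrum and A.~Sinclair.
\newblock Approximating the permanent.
\newblock {\em SIAM J. Comput.}, 18(6):1149--1178, 1989.

\bibitem{MTSC11}
J.~Ma\v{n}uch, C.~Thachuk, L.~Stacho, and A.~Condon.
\newblock {NP}-completeness of the energy barrier problem without pseudoknots and temporary arcs.
\newblock {\em Natural Computing}, 10(1):391--405, 2011.

\bibitem{MC15}
L.-A. Mathieson and A.~Condon.
\newblock On low energy barrier folding pathways for nucleic acid sequences.
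\newblock In {\em Proc. of DNA 21}, 2015.

\bibitem{M90}
J.~S. McCaskill.
\newblock The equilibrium partition function and base pair binding probabilities for {RNA}
secondary structure.
\newblock {\em Biopolymers}, 29:1105--1119, 1990.

\bibitem{MNRW14}
A.~E. Mouawad, N.~Nishimura, V.~Raman, and M.~Wrochna.
\newblock Reconfiguration over tree decompositions.
\newblock In {\em Proc. of IPEC}, 2014.

\bibitem{NJ80}
R.~Nussinov and A.~B. Jacobson.
\newblock Fast algorithm for predicting the secondary structure of single-stranded {RNA}.
\newblock {\em Proc. Natl. Acad. Sci. USA}, 77(11):6309--6313, 1980.

\bibitem{STW15}
J.~M. Schaeffer, C.~Thachuk, and E.~Winfree.
\newblock Stochastic simulation of the kinetics of multiple interacting nucleic acid strands.
\newblock In {\em Proc. of DNA 21}, 2015.

\bibitem{SC15}
E.~Senter and P.~Clote.
\newblock Fast, approximate kinetics of {RNA} folding, 2015.
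\newblock arXiv:1501.04648.

\bibitem{S65}
G.~Stampacchia.
\newblock Le probl\`eme de {D}irichlet pour les \'equations elliptiques du second ordre \`a
coefficients discontinus.
\newblock {\em Ann. Inst. Fourier}, 15(1):189--257, 1965.

\bibitem{TC12}
C.~Thachuk and A.~Condon.
\newblock Space and energy efficient computation with {DNA} strand displacement systems.
\newblock In {\em Proc. of DNA 18}, 2012.

\bibitem{TM10}
D.~H. Turner and D.~H. Mathews.
\newblock {NNDB}: the nearest neighbor parameter database for predicting stability of nucleic acid
secondary structure.
\newblock {\em Nucleic Acids Res.}, 38:D280--D282, 2010.

\bibitem{WSFHS04}
M.~T. Wolfinger, W.~A. Svrcek-Seiler, C.~Flamm, I.~L. Hofacker, and P.~F. Stadler.
\newblock Efficient computation of {RNA} folding dynamics.
\newblock {\em J. Phys. A}, 37:4731--4741, 2004.

\bibitem{W18}
M.~Wrochna.
\newblock Reconfiguration in bounded bandwidth and tree-depth.
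\newblock {\em J. Comput. Syst. Sci.}, 93:1--10, 2018.

\bibitem{ZS81}
M.~Zuker and P.~Stiegler.
\newblock Optimal computer folding of large {RNA} sequences using thermodynamics and auxiliary
information.
\newblock {\em Nucleic Acids Res.}, 9:133--148, 1981.

\end{thebibliography}

\appendix
\section*{Appendix}
\renewcommand{\thesubsection}{\Alph{subsection}}

\subsection{Details omitted from Section~\ref{sec-prelim}}
\subsubsection{Proof of Proposition~\ref{prop-pspace}}
\begin{proof}
Make the structures that contain $p$ absorbing, and let $\mathcal{L}$ be the generator of the
resulting chain. In the maximum row-sum norm, $\|\mathcal{L}\|\le e^{\Oh(n)}$. Let $\delta=t/2^k$,
where $k$ is large enough that $\delta\|\mathcal{L}\|\le1$. Then $I+\delta\mathcal{L}$ and
$e^{\delta\mathcal{L}}$ are stochastic matrices at distance at most $(\delta\|\mathcal{L}\|)^2$.
Their $2^k$-th powers are at distance at most $2^{-k}(t\|\mathcal{L}\|)^2$, which is below $1/100$
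for some $k$ polynomial in the input size.

An entry of $(I+\delta\mathcal{L})^{2^k}$ can be computed by recursive squaring. The recursion has
depth $k$ and stores a constant number of structures and numbers at each level. Polynomially many
bits per number suffice, since each level multiplies the error in norm by at most $3$ and adds
$2^{\Oh(n)}$ rounding errors. Summing the appropriate entries against the initial distribution,
which is also computable in polynomial space, gives $\Pr[\tau\le t]$ to within $1/10$.
\qed
\end{proof}

\subsection{Details omitted from Section~\ref{sec-words}}
\subsubsection{Proof of Lemma~\ref{lem-switch}}
\begin{proof}
Let $s$ and $t$ be the given $H$-words. Besides the flag, we use a bit $(i,a)$ for each position
$i$ and symbol $a$. Initially the bits $(i,s_i)$ are $1$ and all others are $0$. For each $i$ and
all distinct symbols $a,a'$, there is a rule with target $(i,a)$. Its guard requires that
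\begin{itemize}
\item $(i,a')$ is $1$,
\item $(i-1,b)$ is $0$ whenever $(b,a)\notin E_H$, and
\item $(i+1,b)$ is $0$ whenever $(a,b)\notin E_H$,
\end{itemize}
where conditions on positions outside the word are dropped. A last rule has the flag as its target
and requires all bits $(i,t_i)$ to be $1$.

Changing symbol $i$ of an $H$-word from $a'$ to $a$ is simulated by setting $(i,a)$ and then clearing
$(i,a')$. So the flag can be set for a yes-instance.

Conversely, call a word $v$ a {\em selection} of a state if all bits $(i,v_i)$ are $1$. The guards
preserve the property that a selection exists and that every selection is an $H$-word. Any two
selections of such a state are connected by single-symbol changes through other selections. Two
consecutive states share a selection, because one is obtained from the other by clearing a bit. By
induction, every selection of a reachable state is reachable from $s$. When the flag is first set,
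$t$ is a selection, so the instance is a yes-instance.
\qed
\end{proof}

\subsection{Details omitted from Section~\ref{sec-strand}}
\subsubsection{Proof of Lemma~\ref{lem-duplex}}
\begin{proof}
For (a), multiply~\eqref{eq-renewal} by $x^ay^b$ and use induction on $a+b$. This gives
$D_{XY}(a,b)\,x^ay^b\le F_{XY}(x,y)\le1$ for $(a,b)\ne(0,0)$, and the case $(0,0)$ is immediate.

For (b), draw $(a,b)$ with probability $u_{\GC}(a,b)\,\zeta_{\GC}^{a+b}$, and let
$\xi=a/\mu_{\bG}-b/\mu_{\bC}$. This variable has mean zero and exponentially decaying tails. Hence
there is a $c>0$ with $\Ex e^{\eta\xi}\le e^{c\eta^2}$ for all sufficiently small $|\eta|$. Since
$a\ge1$, the value of $F_{\GC}$ in (b) is
$$\Ex e^{\eta\xi-c\eta^2a}\le e^{-c\eta^2}\,\Ex e^{\eta\xi}\le1 .$$

For (c), write $\zeta=\zeta_{XY}$ and draw independent steps $(a_i,b_i)$ with probability
$u_{XY}(a,b)\,\zeta^{a+b}$. By Chebyshev's inequality, there is a constant $c'$ such that, for every
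$k\le r$, with probability at least $1/2$,
$$\Bigl|\sum_{i\le k}a_i-k\mu_X\Bigr|\le c'\sqrt r
\qquad\text{and}\qquad
\Bigl|\sum_{i\le k}b_i-k\mu_Y\Bigr|\le c'\sqrt r .$$
Take $k=r-\lceil c'\sqrt r\,\rceil-3$. As $\mu_X,\mu_Y\ge1$, on this event both remainders
$a=r_X-1-\sum_{i\le k}a_i$ and $b=r_Y-1-\sum_{i\le k}b_i$ lie between $1$ and $\Oh(\sqrt r)$. One more
uniform loop, advancing by $a$ and $b$, completes the $k$ steps to a duplex counted by
$D_{XY}(r_X-1,r_Y-1)$. Distinct sequences of steps give distinct duplexes. By
Definition~\ref{def-model}(1), the last loop satisfies $u_{XY}(a,b)\,\zeta^{a+b}\ge e^{-\Oh(\sqrt r)}$.
Therefore
$$D_{XY}(r_X-1,r_Y-1)\,\zeta^{r_X+r_Y-2}\ge\tfrac12e^{-\Oh(\sqrt r)},$$
which proves (c).
\qed
\end{proof}

\subsection{Details omitted from Section~\ref{sec-hardness}}
\subsubsection{Proof of Lemma~\ref{lem-hitting}}
\begin{proof}
For the chain started at $S$, let $\phi(S)$ be the mean time until it reaches $B$, and let $v(S)$ be
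the mean time that it spends in $A$ before reaching $B$. Both functions vanish on $B$. If
$\mathcal{L}$ is the generator of the folding chain, then outside $B$ they satisfy
$-\mathcal{L}\phi=1$ and $-\mathcal{L}v=\mathbf{1}_A$. By reversibility,
$\Dir(f',f)=-\sum_S\pi(S)f(S)(\mathcal{L}f')(S)$. So every $f$ that vanishes on $B$ satisfies
$$\Dir(\phi,f)=\sum_S\pi(S)f(S)
\qquad\text{and}\qquad
\Dir(v,f)=\sum_{S\in A}\pi(S)f(S).$$
The mean time that we want to bound is thus
$$\frac{1}{\pi(A)}\sum_{S\in A}\pi(S)\phi(S)=\frac{\Dir(v,\phi)}{\pi(A)}
=\frac{1}{\pi(A)}\sum_S\pi(S)v(S)\le\frac{\max_Sv(S)}{\pi(A)} .$$
No time is spent in $A$ before the first visit to $A$, so by the strong Markov property $v$ attains its
maximum on $A$.

For $y\ge0$, let $a(y)=\pi(\{S\in A\mid v(S)>y\})$, let $f=\max\{v-y,0\}$, and let
$\Psi=\sum_{S\in A}\pi(S)f(S)^2$. The function $f$ vanishes on $B$. It is a non-decreasing $1$-Lipschitz
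function of $v$, so $\Dir(f)\le\Dir(v,f)$. The hypothesis and the Cauchy--Schwarz inequality give
$$\Psi\le\Phi\,\Dir(v,f)=\Phi\sum_{S\in A}\pi(S)f(S)\le\Phi\sqrt{\Psi\,a(y)},$$
and hence $\Psi\le\Phi^2a(y)$. On the other hand, $\Psi\ge(2\Phi)^2a(y+2\Phi)$. Therefore
$a(y+2\Phi)\le a(y)/4$, and $a(2\Phi k)\le4^{-k}$ for every integer $k\ge0$. For
$k=1+\lfloor\log_4(1/\pi_{\min})\rfloor$ this is less than $\pi_{\min}$, so $a(2\Phi k)=0$. We conclude
that $\max_Sv(S)\le2\Phi k$.
\qed
\end{proof}

\end{document}
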